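\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{{\mathcal D}}

\begin{document}

\title[The noncommutative Beurling theorem]{An elementary proof of the
Beurling theorem for noncommutative $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blecher and Labuschagne describing
the subspaces of a noncommutative $L^p$ space, $1 \leq p \leq \infty$, which
are invariant under a maximal subdiagonal algebra, and of its converse.
No theorem about subdiagonal algebras is assumed.  The maximality,
factorization and determinant theorems behind the earlier proofs are replaced
by one computation, that of the orthogonal projection of $(1,0)$ onto the
graph of a multiplication operator.  The same computation shows that the
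unique normal state extension property alone implies maximal subdiagonality,
which answers a question of Blecher and Labuschagne.
\end{abstract}

\maketitle

\section{Introduction}

Beurling's description of the invariant subspaces of $H^2$ can be proved with
little more than orthogonal projections.  Blecher and Labuschagne \cite{BL}
extended this description to the $L^p$ spaces of a finite von Neumann algebra,
drawing on a good part of the theory of Arveson's noncommutative $H^\infty$.
Our purpose is to show that orthogonal projections suffice there too.

We fix a von Neumann algebra $M$ with a faithful normal tracial state $\tau$,
and write $L^p = L^p(M,\tau)$.  Let $A$ be a weak* closed unital subalgebra of
$M$, let $A^*$ be the set of its adjoints, and let $\Phi$ be the trace
preserving conditional expectation onto $\D = A \cap A^*$.  We always assume
that $A$ is a {\em tracial subalgebra}, meaning that $\Phi$ is multiplicative
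on $A$.  Then $A_0 = A \cap \ker \Phi$ is an ideal of $A$, with
$A = \D + A_0$ and $\tau(A_0) = 0$.  One calls $A$ {\em maximal subdiagonal}
when $A + A^*$ is weak* dense in $M$ \cite{AIOA,E}.  The
{\em unique normal state extension property} is the condition
\begin{equation} \tag{U}
g \in L^1, \quad g \geq 0, \quad \tau(g A_0) = 0
\qquad \Longrightarrow \qquad g \in L^1(\D).
\end{equation}

The closed linear span of a set $S$ in $L^p$ is denoted by $[S]_p$, and
$H^p = [A]_p$.  For $p = \infty$, closure, density and convergence refer to
the weak* topology.  An {\em invariant subspace} is a closed subspace
$K \subset L^p$ with $KA \subset K$.  To it we attach the spaces
$$N = [K \cap L^2]_2, \qquad V(K) = N \ominus [N A_0]_2, \qquad
W(K) = [V(K) \cap L^p]_p .$$
The last of these is the {\em right wandering subspace} of $K$.  This is
\cite[Definition 4.4]{BL} written without cases: for $p \leq 2$ we have
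$N = K \cap L^2$ and $W(K) = [V(K)]_p$, while for $p \geq 2$ we have
$N = [K]_2$ and $W(K) = V(K) \cap L^p$.  The subspace $K$ is {\em type 1} if
$K = [W(K) A]_p$, and {\em type 2} if $K = [K A_0]_p$.  It is the
{\em column sum} $\oplus^{col}_i \, K_i$ of closed subspaces $K_i$ if these
span a dense subspace of $K$ and $K_i^* K_j = (0)$ for $i \neq j$.

Finally, an {\em $L^p(\D)$-module} in the sense of Junge and Sherman
\cite[Definition 3.3]{JS} is a right $\D$-module with an $L^{p/2}(\D)$-valued
inner product, complete for $\Vert \langle w,w \rangle \Vert_{p/2}^{1/2}$.
If $p = \infty$, the unit ball must also be complete for the seminorms
$\varphi(\langle w,w \rangle)^{1/2}$, $\varphi \in \D_*^+$.
We can now state the result to be proved, which is \cite[Theorem 1.1]{BL}.

\begin{theorem}[Blecher--Labuschagne] \label{main}
Let $A$ be maximal subdiagonal, let $1 \leq p \leq \infty$, and let $K$ be an
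invariant subspace of $L^p$.
\begin{itemize}
\item[(1)] There is a unique decomposition $K = K_1 \oplus^{col} K_2$ into
invariant subspaces, with $K_1$ type 1 and $K_2$ type 2.
\item[(2)] A nonzero $K$ is type 1 exactly when
$K = \oplus^{col}_i \, u_i H^p$ for some partial isometries $u_i \in M$ with
mutually orthogonal ranges and $|u_i| \in \D$.
\item[(3)] The space $W = W(K)$ satisfies $W^* W \subset L^{p/2}(\D)$, and is
an $L^p(\D)$-module for the inner product $\langle v,w \rangle = v^* w$.
\end{itemize}
Conversely, a tracial subalgebra $A$ is maximal subdiagonal if all invariant
subspaces of $L^2$ satisfy {\rm (2)}, or if they all satisfy {\rm (3)}.
\end{theorem}

In \cite{BL} the converse has (1) as a further hypothesis.  We can omit it
because of the following result.

\begin{theorem} \label{uniq}
A tracial subalgebra with property {\rm (U)} is maximal subdiagonal.
\end{theorem}

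This was proved in \cite{BLc} under the extra assumption that $A + A^*$ is
dense in $L^2$.  Whether that assumption is needed was left open in
\cite{BLc,BLu,BLs}, and we know of no earlier answer.  For weak* Dirichlet
algebras the result is due to Hoffman and Rossi \cite{HR}.

The proof of (1)--(3) in \cite{BL}, which develops ideas of Nakazi and
Watatani \cite{NW}, first settles $p = 2$ using the structure of normal
Hilbert $\D$-modules.  It then treats $p < 2$ and $p > 2$ by means of Saito's
density theorem \cite{Sai}.  Behind the latter stand Arveson's factorization
theorem \cite{AIOA} and, with the present definitions, Exel's maximality
theorem \cite{E}.  The converse is reduced to \cite{BLc}, which uses in
addition Jensen's formula for the Fuglede--Kadison determinant and a lemma of
Arens and Hoffman; so does the shorter route in \cite[Section 3]{BLs}.
Later work has widened the setting while keeping these foundations.  Chen,
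Hadwin and Shen \cite{CHS} start from the case $p = \infty$ of Theorem
\ref{main}; Sager \cite{Sag} uses maximality and factorization; and Bekjan and
Raikhan \cite{BR} transfer the $L^2$ theorem of \cite{Lab} to $p<2$ and $p>2$.

We use none of these results.  Section 2 contains the one new ingredient,
Lemma \ref{graph}, and two quick consequences.  In Section 3 we prove (1)--(3)
for all $p$ at once.  In Section 4, two more applications of the lemma give
Theorem \ref{uniq} and the converse.

Only the rudiments of noncommutative integration are assumed (see
\cite{FK,PX}): H\"older's inequality, duality, polar decomposition, spectral
calculus, and the following facts.  For $0 < r \leq \infty$, $L^r(\D)$ is the
closed subspace of $L^r$ consisting of the operators affiliated with $\D$.
The map $\Phi$ extends to a trace preserving $\D$-bimodule projection of $L^1$
onto $L^1(\D)$, contractive on each $L^p$, $p \geq 1$.  If a bounded net
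$(a_t)$ in $M$ tends to $a$ in $L^2$, then $a_t x \to ax$ and $x a_t \to xa$
in $L^p$ for every $x \in L^p$.

We close the introduction with two immediate consequences of the definitions.
Since $A + A^*$ is the orthogonal sum of $A$ and $A_0^*$, whenever this space
is dense in $L^2$ we have
\begin{equation} \label{h2}
H^2 = \{ x \in L^2 : \tau(x A_0) = 0 \} .
\end{equation}
If $A$ is maximal subdiagonal, then \eqref{h2} holds, and moreover
\begin{equation} \label{diag}
g \in L^1, \quad \tau(g A_0) = \tau(g^* A_0) = 0
\qquad \Longrightarrow \qquad g \in L^1(\D),
\end{equation}
because $g - \Phi(g)$ annihilates $A_0 + \D + A_0^*$.  In particular, maximal
subdiagonal algebras satisfy (U).

\section{Projection onto a graph}

In this section $A$ is a tracial subalgebra satisfying (U).

\begin{lemma} \label{graph}
For each $x \in L^1$ there is an $a \in H^2$ with $xa \in [xA \cap L^2]_2$
such that
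\begin{gather}
\tau((1-a)^* b) = \tau((xa)^* xb) \qquad
\text{whenever } b \in A \text{ and } xb \in L^2, \label{orth} \\
a^* a + (xa)^* (xa) = \Phi(a) \leq 1 . \label{key}
\end{gather}
In particular, $a$ and $xa$ are contractions.  If $x \in L^2$, then also
$\Vert 1-a \Vert_2 \leq \Vert x \Vert_2$.
\end{lemma}

\begin{proof}
Let $G$ be the closure of $\{ (b,xb) : b \in A, \ xb \in L^2 \}$ in the
Hilbert space $L^2 \oplus L^2$.  Multiplication by $x$ is continuous from
$L^2$ to $L^{2/3}$, so every point of $G$ has the form $(b,xb)$ with
$b \in H^2$.  Let $(a,xa)$ be the point of $G$ nearest to $(1,0)$.  Then the
equation in \eqref{orth} holds for all $(b,xb) \in G$.  If $x \in L^2$,
comparison with the point $(1,x) \in G$ gives
$\Vert 1-a \Vert_2 \leq \Vert x \Vert_2$.

Put $g = a^* a + (xa)^* (xa) \in L^1$.  Since $G$ is a right $A$-module, we
may take $b = ac$ with $c \in A$, which gives
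$$\tau(gc) = \tau(ac), \qquad c \in A .$$
The right side vanishes for $c \in A_0$, so $g \in L^1(\D)$ by (U).  Taking
$c \in \D$ now shows that $g = \Phi(a)$.  Let $q \in \D$ be the spectral
projection of $g$ for $(1,\infty)$.  Then
$$\tau(g^2 q) = \Vert \Phi(aq) \Vert_2^2 \leq \Vert aq \Vert_2^2
\leq \tau(gq) ,$$
which forces $q = 0$.  Thus $g \leq 1$.
\end{proof}

\begin{corollary} \label{cut}
We have $H^2 \cap M = A$.  For every $f \in L^1$ there are contractions
$a_n, b_n \in A$, tending to $1$ in $L^2$, such that $f a_n \in L^2$ and
$b_n f \in L^2$.
\end{corollary}

\begin{proof}
Write $f = zx$ with $z, x \in L^2$, and let $a_n \in H^2$ be the contraction
which Lemma \ref{graph} assigns to $x/n$.  Then $a_n \to 1$ in $L^2$.  Also
$x a_n \in M \cap [xA]_2$, so that $f a_n \in L^2 \cap [fA]_1$.

If it happens that $\tau(fA) = 0$, then $f a_n$ annihilates $A$, and hence
$H^2$, since $f a_n \in L^2$.  So $\tau(fc) = \lim_n \tau(f a_n c) = 0$ for
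every $c \in H^2 \cap M$.  As $A$ is weak* closed, the Hahn--Banach theorem
gives $H^2 \cap M = A$.  In particular $a_n \in A$, whatever $f$ is.  To
obtain $b_n$, apply this to $f^*$ and the tracial subalgebra $A^*$, which also
satisfies (U), and take adjoints.
\end{proof}

\begin{corollary} \label{dens}
Let $1 \leq p \leq \infty$, and let $S$ be a linear subspace of $L^p$ with
$SA \subset S$.  Then $S \cap L^2$ is dense in $[S]_p$, and
$[S \cap L^2]_2 \cap L^p \subset [S]_p$.
\end{corollary}

\begin{proof}
Each $f \in S$ is the limit of the elements $f a_n \in S \cap L^2$.  Next let
$x \in [S \cap L^2]_2 \cap L^p$, and let $f \in L^{p'}$ satisfy
$\tau(fS) = 0$, where $1/p + 1/p' = 1$.  The element $b_n f$ of $L^2$
annihilates $S$, since $\tau(b_n f s) = \tau(f s b_n) = 0$ for $s \in S$.
Hence $\tau(fx) = \lim_n \tau(b_n f x) = 0$, and $x \in [S]_p$ by the
Hahn--Banach theorem.
\end{proof}

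{\bf Remarks.} 1) \ The method of Lemma \ref{graph} descends from Helson and
Lowdenslager \cite{HL}.  Its closest relatives are the factorization arguments
in \cite{AIOA}, \cite[Theorem 4.6]{BLc} and \cite[Section 3]{BLs}; in the last
two, $1$ is projected onto the closure of $A_0$ in a weighted $L^2$ space.
What the graph adds is the identity \eqref{key}, with an $a$ which is close to
$1$ when $x$ is small.

2) \ For maximal subdiagonal algebras, the equality $H^2 \cap M = A$ is Exel's
theorem \cite{E}, and Corollary \ref{dens} is a form of Saito's results
\cite{Sai,Sai2}.  The use of duality in its proof is as in
\cite[Lemma 4.2]{BL}.

\section{Invariant subspaces of $L^p(M)$}

Let $A$ be maximal subdiagonal, let $1 \leq p \leq \infty$, and let $K$ be an
invariant subspace of $L^p$.  Write $N = [K \cap L^2]_2$, $V = V(K)$ and
$W = W(K)$.  By Corollary \ref{dens}, applied to $K$ and to $A$,
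\begin{equation} \label{tr}
K = [K \cap L^2]_p , \qquad N \cap L^p \subset K , \qquad
H^2 \cap L^p \subset H^p .
\end{equation}
In particular $W \subset K$.

\begin{lemma} \label{wand}
The space $V$ has the following properties.
\begin{itemize}
\item[(a)] $V \D \subset V$ and $V^* V \subset L^1(\D)$.  If $v \in V$ has
polar decomposition $v = u|v|$, then $u \in V$.
\item[(b)] An element $u \in M$ lies in $V$ if and only if $u \in K$ and
$u^* K \subset H^p$.
\item[(c)] $K$ is type 2 if and only if $V = (0)$.
\item[(d)] If $q \in M$ is a projection with $qK \subset K$, then $qK$ is an
invariant subspace, and $V(qK) = qV \subset V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) \ Both $N$ and $[NA_0]_2$ are right modules over the $*$-algebra $\D$, and
hence so is $V$.  For $v, w \in V$ we have
$\tau(v^* w A_0) = \tau(w^* v A_0) = 0$, so $v^* w \in L^1(\D)$ by
\eqref{diag}.  Thus $|v|$ is affiliated with $\D$, and $u$ is the $L^2$ limit
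of the elements $v (|v| + 1/n)^{-1}$ of $V$.

(b) \ Let $u \in V \cap M$.  Then $u \in K$ by \eqref{tr}.  For
$x \in K \cap L^2$ we have $\tau(u^* x A_0) = 0$, so
$u^* x \in H^2 \cap L^p$ by \eqref{h2}.  Now \eqref{tr} gives
$u^* K \subset H^p$.  Conversely, if $u \in K \cap M$ and
$u^* K \subset H^p$, then $u \in N$ and $\tau(u^* K A_0) = 0$, so $u \in V$.

(c) \ Let $S$ be the linear span of $(K \cap L^2) A_0$.  If $V = (0)$ then
$N = [S]_2$, so $K \cap L^2 \subset [S]_p \subset [KA_0]_p$ by Corollary
\ref{dens}.  Hence $K$ is type 2.  If $V \neq (0)$, then by (a) it contains a
partial isometry $u \neq 0$.  By (b), the functional $\tau(u^* \, \cdot \,)$
vanishes on $[KA_0]_p$, but not at $u \in K$.

(d) \ The space $qK = \{ x \in K : qx = x \}$ is closed and invariant, and
$(qK) \cap L^2 = q(K \cap L^2)$.  Left multiplication by $q$ is an orthogonal
projection on $L^2$ which preserves $N$ and $[NA_0]_2$.  Therefore
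$V(qK) = qN \ominus q[NA_0]_2 = qV \subset V$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main} (1)--(3)}]
(1) \ Choose a maximal family $(u_i)$, possibly empty, of nonzero partial
isometries in $V$ with mutually orthogonal ranges, and put
$e = \sum_i u_i u_i^*$.  By Lemma \ref{wand} (a) we have $|u_i| \in \D$, and
by (b) we have $u_i u_i^* K = u_i H^p \subset K$.  Summing over $i$, we obtain
$$eK = \oplus^{col}_i \, u_i H^p \subset K , \qquad
K = eK \oplus^{col} (1-e) K .$$
By (d), $V((1-e)K) = (1-e)V \subset V$.  This space contains no nonzero
partial isometry, by maximality.  Applying (a) and (c) to $(1-e)K$, we see
that $(1-e)V = (0)$ and that $(1-e)K$ is type 2.  Thus $V(eK) = eV = V$, and
so $W(eK) = W$.  Since $u_i \in W \subset eK$, we have
\begin{equation} \label{gen}
[WA]_p = eK = \oplus^{col}_i \, u_i H^p ,
\end{equation}
and $eK$ is type 1.

For uniqueness, let $K = K_1 \oplus^{col} K_2$ be any decomposition as in (1),
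and let $q$ be the supremum of the range projections of the elements of $K_1$.
Left multiplication by $q$ fixes $K_1$ and annihilates $K_2$, so $K_1 = qK$
and $K_2 = (1-q)K$.  By (c) and (d), $(1-q)V = V(K_2) = (0)$, whence
$V(K_1) = qV = V$.  As $K_1$ is type 1, it equals $[WA]_p$.  This determines
$K_1$, and with it $q$ and $K_2$.

(2) \ If $K$ is type 1, then \eqref{gen} is the required formula.  Conversely,
let $K = \oplus^{col}_j \, v_j H^p$, with partial isometries $v_j$ as in (2).
Then $v_j \in K$ and $v_j^* K \subset H^p$.  By (b),
$v_j \in V \cap M \subset W$, and so $K = [WA]_p$.

(3) \ By (a), $V \cap L^p$ is a right $\D$-module, and for $v,w$ in it we have
$v^* w \in L^1(\D) \cap L^{p/2} \subset L^{p/2}(\D)$.  This module is norm
dense in $W$ (it equals $W$ if $p \geq 2$), so both properties pass to $W$ by
H\"older's inequality.  The norm
$\Vert w^* w \Vert_{p/2}^{1/2} = \Vert w \Vert_p$ is complete on $W$.  If
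$p = \infty$, the unit ball of $W$ is the intersection of $V$ with the unit
ball of $M$.  It is therefore complete for $\Vert \cdot \Vert_2$, which on
bounded sets has the same Cauchy nets and limits as the family of seminorms
$\varphi(w^* w)^{1/2}$.
\end{proof}

{\bf Remarks.} 1) \ The inclusion $V^* V \subset L^1(\D)$ is proved as in
\cite[Theorem 2.1]{BL}; compare \cite{NW}.  Taking a maximal orthogonal family
of partial isometries is the usual way to find a basis of a module over a von
Neumann algebra \cite{Pa,JS}; see also \cite{Sag}.

2) \ The isometric identification of $W$ with the wandering quotient
$K/[KA_0]_p$, obtained in \cite[Theorem 4.5]{BL}, also follows quickly.  If
$w = u|w| \in V \cap L^p$ and $y \in [KA_0]_p$, then
$\Phi(u^*(w+y)) = |w|$ by Lemma \ref{wand} (a) and (b), so
$\Vert w \Vert_p \leq \Vert w+y \Vert_p$.  Hence the quotient map is isometric
on $W$, and the image of $W$ is closed (by the Krein--Smulian theorem if
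$p = \infty$).  The image is also dense, since $W + [KA_0]_p$ contains
$(1-e)K$ and every $u_i A$.

\section{The unique normal state extension property}

\begin{proof}[Proof of Theorem {\rm \ref{uniq}}]
Assume (U).  By Corollary \ref{cut}, the element $a$ of Lemma \ref{graph}
always lies in $A$.  We must show that any $f \in L^1$ which annihilates
$A + A^*$ is zero.

Suppose first that $f \in L^2$.  Fix $x \in M$ with $\Vert x \Vert \leq 1$.
For $t > 0$ let $a_t$ be the element which Lemma \ref{graph} assigns to
$t^{1/2} x$, and put $c_t = 1 - a_t$.  Taking $b = c_t$ in \eqref{orth} gives
$\Vert c_t \Vert_2^2 = t \, \tau((x a_t)^* x c_t) \leq t \Vert c_t \Vert_2$,
so $\Vert c_t \Vert_2 \leq t$.  By \eqref{key},
$$c_t^* c_t + t \, (x a_t)^* (x a_t) = 1 - a_t - a_t^* + \Phi(a_t)
\in A + A^* .$$
Consequently
$$|\tau(f a_t^* x^* x a_t)| = t^{-1} |\tau(f c_t^* c_t)|
\leq \Vert f c_t^* \Vert_2 .$$
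As $t \to 0$, the bounded family $(c_t)$ tends to $0$ in $L^2$, and we obtain
$\tau(f x^* x) = 0$.  The elements $x^* x$ span $M$, so $f = 0$.  Thus
$A + A^*$ is dense in $L^2$, and \eqref{h2} holds.

Now let $f \in L^1$ annihilate $A + A^*$, and apply Lemma \ref{graph} with
$x = f$.  The contraction $fa$ annihilates $A_0$, so
$fa \in H^2 \cap M = A$ by \eqref{h2}.  Hence $\tau((fa)^* f) = 0$.  In
\eqref{orth} take $b = a_n$, where $(a_n)$ is the sequence of Corollary
\ref{cut} for $f$.  In the limit,
$$\tau(1 - a^*) = \tau((fa)^* f) = 0 .$$
So $\tau(a) = 1$, and taking traces in \eqref{key} yields
$\Vert 1-a \Vert_2^2 + \Vert fa \Vert_2^2 = 1 - \tau(a) = 0$.
Therefore $a = 1$ and $f = fa = 0$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem {\rm \ref{main}}]
By Theorem \ref{uniq} it is enough to verify (U), and for this we use the same
subspace as \cite[Corollary 2.5]{BL}.  Let $g \in L^1$ be positive and
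nonzero, with $\tau(gA_0) = 0$.  Put $h = g^{1/2}$ and $K = [hA]_2$.  Then
$h \perp KA_0$, so $h \in W(K)$ and $K$ is type 1.

If $K$ satisfies (3), then $g = h^* h \in L^1(\D)$.  If $K$ satisfies (2),
write $K = \oplus^{col}_i \, u_i H^2$ and put $h_i = u_i^* h \in H^2$.  Since
$u_i A_0 \subset KA_0$, we have $h_i \in H^2 \ominus [A_0]_2 = L^2(\D)$.  As
$h = \sum_i u_i u_i^* h$ in $L^2$, it follows that
$g = \sum_i h_i^* h_i \in L^1(\D)$.
\end{proof}

{\bf Closing remark:}  By \cite[Lemma 4.1]{BLc}, condition (U) holds exactly
when $\tau$ is the only normal state of $M$ extending $\tau|_A$.  Theorem
\ref{uniq} therefore shows that this uniqueness characterizes the maximal
subdiagonal algebras among tracial ones.  It also gives affirmative answers to
the questions shown in \cite[Section 2]{BLu} to be equivalent to this one.

\end{document}
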